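\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,bm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\T}{\mathsf{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Har}{\mathcal{H}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Degrees-of-Freedom Region of the Many-User MISO Broadcast Channel with General Mixed CSIT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the two-user MISO broadcast channel, Chen and Elia found the degrees-of-freedom (DoF) region when delayed channel state information at the transmitter (CSIT) is combined with current estimates of unequal quality. With $K$ users and at least $K$ antennas, the known general bounds on the sum DoF differ by a factor that can approach two, and the outer bound sees only the average quality of each link.

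We solve the $K$-user problem asymptotically, for every periodic pattern of qualities across users and time, and for arbitrary codes. A single integral condition describes the DoF region up to a total error $o(K/\ln K)$, uniformly over patterns. The error is therefore small even compared with the gain due to delayed CSIT. For fixed qualities $\alpha_1,\dots,\alpha_K$, the sum DoF is $\max_\beta\{\sum_k\min(\alpha_k,\beta)+(1-\beta)K/\ln K\}$ to this accuracy. When perfect feedback rotates through a fraction $\lambda$ of the users, it is $K\lambda/(1-K^{-\lambda})$. The result rests on a new outer bound and a new layered scheme, both valid for all $K$.
\end{abstract}

\section{Introduction}

How much a multi-antenna downlink can deliver depends on how accurate its feedback is, when the feedback arrives, and which users supply it. We study this dependence for the multiple-input single-output (MISO) broadcast channel (BC) with $K$ single-antenna users and $M\ge K$ transmit antennas,
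\begin{equation}
y_{k,t}=\bm h_{k,t}^{\T}\bm x_t+z_{k,t},\qquad k=1,\dots,K,
\end{equation}
where the noise is i.i.d.\ $\mathcal{CN}(0,1)$ and the average transmit power is at most $P$. Perfect CSIT gives a sum DoF of $K$. Maddah-Ali and Tse~\cite{MAT} showed that completely outdated CSIT still gives $K/\Har_K$, where $\Har_K=1+\frac12+\dots+\frac1K$.

Mixed CSIT adds to the outdated knowledge a current estimate whose error has power $P^{-\alpha}$. The two-user region was found for equal qualities by Yang et al.~\cite{YKGY} and by Gou and Jafar~\cite{GJ}, and for unequal qualities by Chen and Elia~\cite{CE} (see also~\cite{HC}). Tandon et al.~\cite{TJSP} solved the two-user problem in which the type of CSIT alternates over time.

For $K$ users, Chen, Yang and Elia~\cite{CYE} allowed a separate quality $\alpha_{k,t}$ for each user and slot. With $\bar\alpha_k$ denoting the time average, they proved that the sum DoF satisfies
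\begin{equation}\label{eq:CYE}
d_\Sigma\le \frac K{\Har_K}+\Big(1-\frac1{\Har_K}\Big)\sum_k\bar\alpha_k .
\end{equation}
De Kerret et al.~\cite{KGZE} achieved this bound when all the qualities are equal. Less is known when they differ. Rassouli et al.~\cite{RHC} observed that, beyond two users, the marginal statistics of the CSIT no longer determine the region. Lashgari et al.~\cite{LTA} treated fixed hybrid CSIT under a restriction to linear schemes. They solved the three-user case, and found the linear sum DoF to within $1/2$ when users with perfect CSIT outnumber those with delayed CSIT. For a general pattern, the better of zero forcing and the scheme of~\cite{MAT} gives $\max\{\sum_k\bar\alpha_k,K/\Har_K\}$, which can be about half of~\eqref{eq:CYE}.

We close this gap for large $K$, for all patterns and for the whole region. The bound~\eqref{eq:CYE} turns out to be loose by a factor that can approach two. Patterns with the same feedback cost can have sum DoF that differ by this factor.

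\subsection{Notation and conventions}
We write $[K]=\{1,\dots,K\}$ and $(x)^+=\max(x,0)$, applied entrywise to vectors. The base of $\log$ is $2$, and $\ln$ is the natural logarithm. A quantity is $O^*(1)$ if, for large $P$, its magnitude is at most a fixed power of $\log P$. Constants in $O(\cdot)$ statements about $K$ are absolute. As in~\cite{CE,CYE}, the coherence period is one slot, and the receivers know all channels and estimates.

\section{The $K$-user general mixed-CSIT broadcast channel}

The channel vectors are
\begin{equation}
\bm h_{k,t}=\sqrt{1-P^{-\alpha_{k,t}}}\,\hat{\bm h}_{k,t}+P^{-\alpha_{k,t}/2}\,\tilde{\bm h}_{k,t},
\end{equation}
where all the $\hat{\bm h}_{k,t}$ and $\tilde{\bm h}_{k,t}$ are independent $\mathcal{CN}(\bm 0,\bm I)$ vectors. In slot $t$ the transmitter knows the estimates $\hat{\bm h}$ up to slot $t$ and the errors $\tilde{\bm h}$ up to slot $t-1$. The \emph{pattern} $\alpha_{k,t}\in[0,1]$ is known to all and is periodic in $t$, with an arbitrary period. We write $\av{\cdot}$ for the average over one period. Period one is the model of~\cite{CE}. Values in $\{0,1\}$ give hybrid or alternating perfect/delayed CSIT.

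Each user wants an independent message $W_k$. The DoF region $\Dc$ is the closure of the set of limits $d_k=\lim_{P\to\infty}R_k/\log P$ of achievable rates, and $d_\Sigma=\max_{\bm d\in\Dc}\sum_kd_k$.

\subsection{DoF region for many users}

Picture each slot as a column of height one, in which height $u$ stands for power $P^u$. A \emph{sweep} fills these columns from the bottom. Formally, it is a family of functions $u_t:[0,1]\to[0,1]$, one for each slot of the period, which are nondecreasing and satisfy $\av{u_t(\rho)}=\rho$. Given a sweep and a vector $\bm d\ge0$, put
\begin{equation}
Z_k(\rho)=\av{\min(u_t(\rho),\alpha_{k,t})},\qquad g(\rho)=\max_k\,(d_k-Z_k(\rho))^+ .
\end{equation}
Here $Z_k(\rho)$ is what zero forcing can give user $k$ within the filled part, and $g(\rho)$ is the largest demand that is left. The $Z_k$ are nondecreasing, $g$ is nonincreasing, and all are $1$-Lipschitz. With $1/0=\infty$, define
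\begin{equation}\label{eq:A}
\Ac=\Big\{\bm d\ge0:\ \int_0^1\frac{d\rho}{g(\rho)}\ge\ln K\ \text{ for some sweep}\Big\},\qquad F=\sup_{\bm d\in\Ac}\sum_kd_k .
\end{equation}

\begin{theorem}\label{thm:main}
There are absolute constants $C$ and $K_0$ such that the following holds for all $M\ge K\ge K_0$ and every pattern. Let $\epsilon_K=C\sqrt{\ln\ln K}/(\ln K)^{3/2}$.
\begin{itemize}
\item[(a)] If $\bm d\in\Ac$, then $(\bm d-\epsilon_K\bm 1)^+\in\Dc$.
\item[(b)] If $\bm d\in\Dc$, then some $\bm d'\in\Ac$ with $\bm d'\le\bm d$ satisfies $\sum_k(d_k-d_k')\le CK\ln\ln K/\ln^2K$.
\end{itemize}
In particular, $d_\Sigma=F+o(K/\ln K)$ uniformly over patterns.
\end{theorem}

Since $\bm 1/\ln K\in\Ac$, we have $F\ge K/\ln K$, and so also $d_\Sigma=(1+o(1))F$.

Condition~\eqref{eq:A} can be read as follows. Delayed CSIT helps by making the undelivered data known to ever larger groups of users. If the remaining demand is $g$, enlarging the groups from size $j$ to size $j+1$ costs a share $g/j$ of the channel. Thus $\ln j$ grows at rate $1/g$ during the sweep, and it has to reach $\ln K$. Meanwhile, current CSIT wears the demand down.

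The region is explicit in two basic cases.

\begin{corollary}[Fixed qualities]\label{cor:static}
Let $\alpha_{k,t}=\alpha_k$. For every $K$ and every $\beta\in[0,1]$, the region $\Dc$ contains the box
\begin{equation}\label{eq:box}
0\le d_k\le\min(\alpha_k,\beta)+\frac{1-\beta}{\Har_K},\qquad k\in[K].
\end{equation}
Every point of $\Dc$ is within $\ell_1$ distance $O(K\ln\ln K/\ln^2K)$ of one of these boxes. Hence
\begin{equation}
d_\Sigma=\sum_k\min(\alpha_k,\beta^*)+(1-\beta^*)\frac K{\Har_K}+O\Big(\frac{K\ln\ln K}{\ln^2K}\Big),
\end{equation}
where $\beta^*$ is the $\lceil K/\Har_K\rceil$-th largest of the $\alpha_k$.
\end{corollary}

The gain from delayed CSIT is thus governed by a high quantile of the qualities, whereas~\eqref{eq:CYE} involves their mean.

\begin{corollary}[Rotating feedback]\label{cor:rot}
Let $\alpha_{k,t}\in\{0,1\}$ and $\lambda>0$. Suppose that exactly $\lambda K$ users have $\alpha_{k,t}=1$ in each slot, and that $\bar\alpha_k=\lambda$ for all $k$. Then
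\begin{equation}
d_\Sigma=\frac{K\lambda}{1-K^{-\lambda}}+o\Big(\frac K{\ln K}\Big).
\end{equation}
\end{corollary}

Table~\ref{tab:cmp} compares three patterns that have the same feedback cost, and hence the same bound~\eqref{eq:CYE}.

\begin{table}[h]
\caption{Three ways to spend the feedback budget $\sum_k\bar\alpha_k=\lambda K$.}\label{tab:cmp}
\centering
\begin{tabular}{|l|c|c|}\hline
Perfect current CSIT from & $d_\Sigma/K$, up to $o(1/\ln K)$ & $\lim d_\Sigma\ln K/K$ when $\lambda\ln K\to1$\\ \hline
the same $\lambda K$ users in every slot & $\max(\lambda,1/\ln K)$ & $1$\\ \hline
a rotating set of $\lambda K$ users & $\lambda/(1-K^{-\lambda})$ & $e/(e-1)\approx1.58$\\ \hline
all users in a fraction $\lambda$ of the slots~\cite{CYE} & $\lambda+(1-\lambda)/\ln K$ & $2$\\ \hline
\end{tabular}
\end{table}

\subsection{Inner and outer bounds for any number of users}

Theorem~\ref{thm:main} follows from two bounds that hold for every $K$.

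A \emph{plan} specifies, for each slot of the period, levels $\beta_{k,t}\in[0,\alpha_{k,t}]$ and a partition of $(0,1]$ into intervals $I_{0,t},\dots,I_{K,t}$. The intervals are listed from the bottom and may be empty. The partition may be random with finitely many values, and $\av\cdot$ then includes the expectation. Put
\begin{equation}
\tau_j=\av{|I_{j,t}|},\qquad p_{k,j}=\av{|I_{j,t}\cap(0,\beta_{k,t}]|},\qquad o_j=\tau_j-\max_kp_{k,j}.
\end{equation}

\begin{theorem}\label{thm:inner}
For every plan, $\Dc$ contains the point
\begin{equation}\label{eq:inner}
d_k=\min_{1\le j\le K}\Big(\sum_{i=0}^{j-1}p_{k,i}+j\,o_j\Big),\qquad k\in[K].
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:outer}
For every $\bm d\in\Dc$ there are numbers $\xi_t(S)\in[0,1]$, indexed by the slots $t$ of the period and the sets $S\subseteq[K]$, with two properties. They are nonincreasing in $S$. Moreover, for any distinct users $k_1,\dots,k_s$, with $S_i=\{k_1,\dots,k_i\}$,
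\begin{equation}\label{eq:outer}
\sum_{k\in S_s}\Big(d_k+\av{(\xi_t(S_s)-\alpha_{k,t})^+}\Big)\le\sum_{i=0}^{s-1}\av{\xi_t(S_i)} .
\end{equation}
\end{theorem}

Roughly, $\xi_t(S)$ is the power level of the part of $\bm x_t$ that the users in $S$ cannot explain together. The case $s=1$ gives $d_k\le1$. For two users, adding the cases $s=1$ and $s=2$ gives $2d_1+d_2\le2+\bar\alpha_1$, the bound of~\cite{CE}. The gain over~\eqref{eq:CYE} comes from the positive parts, and from the fact that one set of numbers serves all orderings. The closest earlier idea is the interference decomposition bound for linear schemes in~\cite{LTA}.

Section~\ref{sec:scheme} proves Theorems~\ref{thm:inner} and~\ref{thm:main}(a), with the error analysis deferred to Section~\ref{sec:err}. Section~\ref{sec:conv} proves Theorems~\ref{thm:outer} and~\ref{thm:main}(b), and then the corollaries.

\section{Design of communication schemes}\label{sec:scheme}

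The scheme runs the phases of~\cite{MAT} at the same time, on different power layers. It uses quantized interference as in~\cite{YKGY,GJ}, and feeds a user's interference back to that user as the auxiliary symbols of~\cite{KGZE} do. Instead of designing the multicast symbols explicitly, we generate them by random functions and analyze the result as a relay network, following Avestimehr, Diggavi and Tse~\cite{ADT}. This is what allows arbitrary asymmetry between the users.

\subsection{Scheme achieving the point~\eqref{eq:inner}}

We use only $K$ antennas. Since~\eqref{eq:inner} is continuous in the plan, we may assume that its probabilities are rational, and that all levels and interval endpoints are multiples of $1/L$ for some integer $L$.

\subsubsection{Layers}
Transmission consists of $B\ge K$ batches with the same structure. A batch has $n$ slots and spans a whole number of periods. Each slot is assigned a partition and a permutation of the users. We choose $n$ so that, for each slot of the period, the partitions occur with their prescribed frequencies, and each partition occurs equally often with every permutation.

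Layer $\ell\in[L]$ of a slot covers the heights $(1-\frac\ell L,1-\frac{\ell-1}L]$, so layer $1$ is on top. If the layer lies in $I_{j,t}$, its \emph{order} is $j$ and its \emph{group} $R_\ell$ consists of the first $j$ users of the permutation. Therefore
\begin{equation}\label{eq:nested}
R_1\supseteq R_2\supseteq\dots\supseteq R_L .
\end{equation}
We now drop the slot index. Let $c_k=L\beta_{k,t}$. User $k$ is \emph{served} in the bottom $c_k$ layers. It is a \emph{listener} in layer $\ell$ if it is not served there and $k\notin R_\ell$.

\subsubsection{Signals}
Let $Q=\lfloor P^{1/(2L)}\rfloor$. A \emph{digit} is a Gaussian integer with real and imaginary parts in $\{0,\dots,Q-1\}$. Layer $\ell$ carries two vectors $\bm a_\ell,\bm b_\ell$ of $K$ digits each. Let $\bm H,\hat{\bm H},\tilde{\bm H}$ have rows $\bm h_k^\T,\hat{\bm h}_k^\T,\tilde{\bm h}_k^\T$, and let $\bm D=\operatorname{diag}(Q^{-c_k})$. The transmitter sends
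\begin{equation}
\bm x=\frac{\sqrt P}{\log^2P}\,\hat{\bm H}^{-1}\sum_{\ell=1}^LQ^{-\ell}(\bm a_\ell+\bm D\bm b_\ell),
\end{equation}
or stays silent if this vector has power above $P$. Define $\bm\Phi$, $\bm G$ and $\bm v_\ell$ by
\begin{equation}
\bm\Phi=\bm H\hat{\bm H}^{-1}=\bm I+\bm D\bm G,\qquad \bm v_\ell=\bm b_\ell+\bm G(\bm a_\ell+\bm D\bm b_\ell),
\end{equation}
so that $\bm\Phi(\bm a_\ell+\bm D\bm b_\ell)=\bm a_\ell+\bm D\bm v_\ell$.

Call the block \emph{good} if, in all $nB$ slots, the following have magnitude at most $\log P$: the noise samples, the entries of $\tilde{\bm H}$ and $\hat{\bm H}^{-1}$, and the reciprocals of the principal minors of $\bm\Phi$. As $P\to\infty$, row $k$ of $\bm\Phi$ tends to the $k$th unit row if $\alpha_{k,t}>0$, and it equals row $k$ of $\tilde{\bm H}\hat{\bm H}^{-1}$ if $\alpha_{k,t}=0$. The principal minors of the limit are almost surely nonzero. Hence the block is good with probability tending to one.

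Assume from now on that the block is good and $P$ is large. The transmitter is then never silenced. Since $Q^{c_k}\le P^{\alpha_{k,t}/2}$, the entries of $\bm G$ are $O^*(1)$.

\subsubsection{Quantization}
After the slot, the transmitter knows $\bm G$. Let $V_{k,\ell}$ be a Gaussian integer nearest to $\sum_{i\le\ell}Q^{\ell-i}v_{k,i}$, with $V_{k,0}=0$. Define the \emph{pieces}
\begin{equation}
q_{k,\ell}=V_{k,\ell}-QV_{k,\ell-1}\quad(\ell\le L-c_k),\qquad q_{k,\ell}=0\quad(\ell>L-c_k).
\end{equation}
A piece $q_{k,\ell}$ depends only on $\bm G$ and the digits of layers $1,\dots,\ell$, and its magnitude is $Q\cdot O^*(1)$. For $\ell\le L-c_k$ it equals $v_{k,\ell}$, plus a term fixed by the higher layers, plus a rounding error of magnitude at most one.

The sum $\sum_\ell Q^{L-c_k-\ell}q_{k,\ell}$ telescopes to $V_{k,L-c_k}$, which equals $\sum_{\ell\le L}Q^{L-c_k-\ell}v_{k,\ell}+O^*(1)$. The scaled output $\bar y_k=Q^L(\log^2P)\,y_k/\sqrt P$ therefore satisfies
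\begin{equation}\label{eq:rx}
\bar y_k=\sum_{\ell=1}^LQ^{L-\ell}\big(a_{k,\ell}+Q^{-c_k}q_{k,\ell}\big)+O^*(1).
\end{equation}

\subsubsection{Generating the digits}
The transmitter maintains a \emph{node} $(T,\nu)$ for each nonempty $T\subseteq[K]$ and each $\nu\in[B+1]$. The input of $(T,\nu)$ consists of
\begin{itemize}
\item all pieces $q_{l,\ell}$ from batch $\nu-1$ for which $l$ is a listener and $R_\ell\cup\{l\}=T$, and
\item the message $W_k$, if $T=\{k\}$.
\end{itemize}
In batch $\nu$, the digit $a_{k,\ell}$ is supplied by node $(R_\ell\cup\{k\},\nu)$. The digit $b_{k,\ell}$ is supplied by node $(R_\ell,\nu)$ if $k$ is a listener and $R_\ell\ne\emptyset$. Otherwise $b_{k,\ell}=0$.

Each node obtains its digits by applying a random function to its input. The function values are independent and uniform across nodes, inputs and digits, and the functions are known to all. This encoder uses only current estimates and past channels.

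\subsubsection{Decoding}
A \emph{hypothesis} of user $k$ consists of a value for $W_k$ and a value for each piece $q_{k,\ell}$ for which $k$ is a listener. The pieces range over the Gaussian integers within the magnitude bound above.

Given a hypothesis, the user can recompute every node $(T,\nu)$ with $k\in T$, by induction on $\nu$. Indeed, a piece $q_{l,\ell}$ entering such a node is either hypothesized, when $l=k$, or has $k\in R_\ell$. In the second case, \eqref{eq:nested} shows that all digits of layers $1,\dots,\ell$ come from nodes whose sets contain $k$, so the piece can be computed.

In the same way the user obtains every term of the sum in~\eqref{eq:rx}. It accepts the hypothesis if~\eqref{eq:rx} holds in all slots, with a fixed $O^*(1)$ tolerance that the true hypothesis meets. It outputs the message of an accepted hypothesis.

To state when this succeeds, form a directed multigraph on a sink and the nodes whose sets contain $k$. Each layer $\ell$ of each slot of batch $\nu$ contributes
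\begin{itemize}
\item one edge from $(R_\ell\cup\{k\},\nu)$ to the sink, and
\item if $k\in R_\ell$, one edge from $(R_\ell,\nu)$ to $(R_\ell\cup\{l\},\nu+1)$ for each listener $l$.
\end{itemize}
For a set $\Nc$ of nodes, let $\operatorname{cut}(\Nc)$ be the number of edges leaving $\Nc$. Let $\operatorname{src}(\Nc)$ be the number of hypothesized pieces that are inputs of nodes in $\Nc$. Let $\mu_k$ be the minimum of $\operatorname{cut}(\Nc)-\operatorname{src}(\Nc)$ over all $\Nc$ that contain every node $(\{k\},\nu)$.

\begin{lemma}\label{lem:dec}
If $W_k$ takes $Q^{2(\mu_k-1)^+}$ values, the error probability of user $k$ tends to zero as $P\to\infty$.
\end{lemma}

The proof is in Section~\ref{sec:err}.

\subsubsection{DoF calculation}
A hypothesized piece from a batch $\nu<B$ enters node $(R_\ell\cup\{k\},\nu+1)$. The same slot and layer of batch $\nu+1$ contribute an edge from that node to the sink. The piece and the edge cancel in $\operatorname{cut}-\operatorname{src}$. The last batch has at most $nL$ hypothesized pieces. So if we delete all sink edges of layers in which $k$ is a listener, then $\mu_k+nL$ is at least the maximum flow from the nodes $(\{k\},\nu)$ to the sink in the remaining graph.

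Call $|T|$ the \emph{rank} of a node, and divide all edge counts by $nL$. The group of an order-$j$ layer is uniform over the $\binom Kj$ sets of size $j$. This gives the capacities in Table~\ref{tab:cap}.

\begin{table}[h]
\caption{Capacities that the order-$j$ layers of one batch provide to user $k$.}\label{tab:cap}
\centering
\begin{tabular}{|l|l|c|c|}\hline
Layers & Edges & Capacity of each & Total\\ \hline
$k$ in the group & rank $j$ to sink & $\tau_j/\binom Kj$ & $\tau_j\,j/K$\\ \hline
$k$ served, outside the group & rank $j+1$ to sink & $p_{k,j}/\binom Kj$ & $p_{k,j}(1-j/K)$\\ \hline
$k$ in the group, $l$ a listener & $T$ to $T\cup\{l\}$, $|T|=j$ & $\ge o_j/\binom Kj$ & $\ge o_j\,j(K-j)/K$\\ \hline
\end{tabular}
\end{table}

Start a flow of size $d_k$ at $(\{k\},\nu)$. At each rank, send as much as possible to the sink, and spread the rest evenly over the edges to the next rank. By symmetry, the flow is uniform over the nodes of each rank. It is feasible provided that, for $j=1,\dots,K$,
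\begin{equation}\label{eq:cut}
d_k\le\sum_{i\le j}\frac{i\,\tau_i}K+\sum_{i<j}p_{k,i}\Big(1-\frac iK\Big)+\frac{j(K-j)}K\,o_j .
\end{equation}
Let $d_k$ be as in~\eqref{eq:inner}. Fix $j$ and put $\theta=\min_{1\le i\le j}i\,o_i$. Then $d_k\le\sum_{i<j}p_{k,i}+\theta$. Since $\tau_i-p_{k,i}\ge o_i$, the right side of~\eqref{eq:cut} is at least
\[
\sum_{i<j}p_{k,i}+\sum_{i=1}^j\frac{i\,o_i}K+\frac{K-j}K\,\theta\ \ge\ \sum_{i<j}p_{k,i}+\theta .
\]
Thus~\eqref{eq:cut} holds.

The flow that starts in batch $\nu$ visits rank $j$ in batch $\nu+j-1$. The flows for $\nu=1,\dots,B-K+1$ therefore use disjoint edges, and
\[
\mu_k\ge nL\big((B-K+1)d_k-1\big).
\]

By Lemma~\ref{lem:dec}, for each $P$ we can fix node functions such that all error probabilities vanish as $P\to\infty$. Now repeat the block of $nB$ slots, and give the users independent random outer codes. Each user achieves the mutual information between its block message and its estimate. By Fano's inequality and $2\log Q\sim(\log P)/L$, this gives at least $(\mu_k-1)/(nBL)$ DoF. Letting $B\to\infty$ proves Theorem~\ref{thm:inner}. \hfill$\Box$

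\subsection{Plans achieving the region $\Ac$}

\begin{lemma}\label{lem:bands}
Suppose that $\bm d$ and a sweep have $g(1)>0$. Let $\gamma>0$ and $N=1+\lfloor\ln(g(0)/g(1))/\ln(1+\gamma)\rfloor$. If
\[
\int_0^1\frac{d\rho}{g(\rho)}\ge(1+\gamma)(\Har_K+2N),
\]
then $\bm d\in\Dc$.
\end{lemma}

\begin{IEEEproof}
For $0\le i<N$, let $g_i=g(0)(1+\gamma)^{-i}$, and let $\rho_i$ be the first point at which $g\le g_i$. Put $\rho_N=1$ and $w_i=\rho_{i+1}-\rho_i$. On $[\rho_i,\rho_{i+1}]$ we have $g\ge g_i/(1+\gamma)$, so
\begin{equation}\label{eq:wsum}
\sum_iw_i/g_i\ge\Har_K+2N .
\end{equation}
\emph{Band} $i$ consists of the heights $(u_t(\rho_i),u_t(\rho_{i+1})]$ in each slot. Its average size is $w_i$.

We serve each user until its demand is met. Let $r_k$ be the first $\rho$ with $Z_k(\rho)\ge d_k$, or $r_k=1$ if there is none. Set $\beta_{k,t}=\min(\alpha_{k,t},u_t(r_k))$. The served part below $u_t(\rho)$ then has average size $\min(Z_k(\rho),d_k)$. Thus user $k$ is served at least $d_k-g_i$ below band $i$, and at most $g_i$ within band $i$.

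Next we assign the orders. Put $j_0=1$. Let $j_{i+1}$ be the largest integer in $[j_i,K+1]$ for which
\[
\sigma_i:=\sum_{j_i\le j<j_{i+1}}\frac1j\le\Big(\frac{w_i}{g_i}-1\Big)^+ .
\]
If $j_N\le K$, maximality gives $\sigma_i>w_i/g_i-2$ for every $i$. Then~\eqref{eq:wsum} gives $\sum_i\sigma_i>\Har_K$, which is impossible. Hence $j_N=K+1$.

If $j_{i+1}>j_i$, give the whole of band $i$ a random order, equal to $j\in[j_i,j_{i+1})$ with probability $1/(j\sigma_i)$ in every slot. If $j_{i+1}=j_i$, give it order $j_i-1$. The order is nondecreasing in the height, so this defines a plan.

Each $j\in[K]$ lies in some interval $[j_i,j_{i+1})$. For this $i$,
\[
o_j\ge\frac{w_i-g_i}{j\sigma_i}\ge\frac{g_i}j .
\]
All bands below band $i$ have order less than $j$, so $p_{k,0}+\dots+p_{k,j-1}\ge d_k-g_i$. Theorem~\ref{thm:inner} now gives $\bm d\in\Dc$.
\end{IEEEproof}

We also need the effect of lowering all demands. Replacing $\bm d$ by $(\bm d-\epsilon\bm1)^+$ replaces $g$ by $(g-\epsilon)^+$. For $0\le\epsilon<1/A$,
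\begin{equation}\label{eq:hm}
\int_0^1\frac{d\rho}{g}\ge A\quad\Longrightarrow\quad\int_0^1\frac{d\rho}{(g-\epsilon)^+}\ge\frac1{1/A-\epsilon}.
\end{equation}
Indeed, if $g(1)\le\epsilon$, the second integral is infinite because $g$ is Lipschitz. Otherwise, apply Jensen's inequality to $1/g$ and the increasing convex function $w\mapsto w/(1-\epsilon w)$.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}(a)]
Let $\gamma=\sqrt{\ln\ln K/\ln K}$, and put
\[
N^*=1+\frac{\ln(1+\ln^2K)}{\ln(1+\gamma)},\qquad \Theta=(1+\gamma)(\Har_K+2N^*)=\ln K+O\big(\sqrt{\ln K\ln\ln K}\big).
\]
Given $\bm d\in\Ac$, lower all demands by $\epsilon=1/\ln K-1/\Theta=O(\sqrt{\ln\ln K}/(\ln K)^{3/2})$. By~\eqref{eq:hm}, the new function $g$ has $\int_0^1d\rho/g\ge\Theta$.

If $g(1)>\ln^{-2}K$, then $g(0)/g(1)\le1+\ln^2K$, since $g(0)\le g(1)+1$. So $N\le N^*$ and Lemma~\ref{lem:bands} applies.

Otherwise, lowering the demands by a further $\ln^{-2}K$ leaves $d_k\le\bar\alpha_k$ for all $k$. This point is achieved by the plan with $I_{0,t}=(0,1]$ and $\beta_{k,t}=\alpha_{k,t}$.
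\end{IEEEproof}

\section{Conclusions}

For many users, the tradeoff between DoF and the quality of current CSIT reduces to the condition $\int_0^1d\rho/g\ge\ln K$. This one condition covers unequal, hybrid, alternating and time-varying feedback, in the presence of perfect delayed CSIT. It shows that the placement of feedback across users and slots matters at leading order.

The characterization is asymptotic, and its relative error decays slowly in $K$. We have not determined the exact region for each finite $K$, and the scheme requires $M\ge K$.

\section{Appendix - Details of achievability proof}\label{sec:err}

We prove Lemma~\ref{lem:dec}, where we may assume $\mu_k>1$. Condition on the messages, on channels and noise that make the block good, and on the true inputs and outputs of all nodes. Each node function has been evaluated at one input only. Its values at all other inputs are therefore still independent and uniform.

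Fix a hypothesis of user $k$ with a wrong message, and mark recomputed quantities with a prime. Let $\Nc'$ be the set of nodes whose recomputed input differs from the true input. It contains every node $(\{k\},\nu)$. We claim that, for each fixed set $\Nc$,
\begin{equation}\label{eq:pair}
\Pr\{\Nc'=\Nc\text{ and the hypothesis is accepted}\}\le Q^{-2\operatorname{cut}(\Nc)}\,O^*(1).
\end{equation}

Reveal the recomputed digits batch by batch, slot by slot, and within a slot from layer $1$ down to layer $L$. At the start of batch $\nu$ it is known which nodes of that batch are in $\Nc'$, and we may assume that they are those of $\Nc$. These nodes supply fresh uniform digits. The other nodes supply the true digits.

Consider layer $\ell$ of a slot. All digits and pieces have magnitude $Q\cdot O^*(1)$, so acceptance and~\eqref{eq:rx} require
\begin{equation}\label{eq:test}
\sum_{i\le\ell}Q^{\ell-i}\big(a'_{k,i}+Q^{-c_k}q'_{k,i}\big)=Q^{\ell-L}\bar y_k+O^*(1).
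\end{equation}
The terms with $i<\ell$ are already known. If $(R_\ell\cup\{k\},\nu)\notin\Nc$, the layer contributes no edge to the cut, and we bound its factor by one. Otherwise there are two cases.

\paragraph{The case $k\notin R_\ell$}
The piece $q'_{k,\ell}$ is either zero or fixed by the hypothesis. So~\eqref{eq:test} leaves $O^*(1)$ values for the fresh digit $a'_{k,\ell}$. This has probability $Q^{-2}O^*(1)$, and the layer contributes one edge to the cut.

\paragraph{The case $k\in R_\ell$}
Let $\Lambda$ be the set of listeners $l$ with $(R_\ell\cup\{l\},\nu+1)\notin\Nc$. The layer contributes $1+|\Lambda|$ edges to the cut. The event $\Nc'=\Nc$ requires $q'_{l,\ell}=q_{l,\ell}$ for $l\in\Lambda$. Together with~\eqref{eq:test}, this confines each of
\[
a'_{k,\ell}+Q^{-c_k}v'_{k,\ell}\qquad\text{and}\qquad v'_{l,\ell}\quad(l\in\Lambda)
\]
to a known disc of radius $O^*(1)$. For the first expression this also holds when $k$ is served in layer $\ell$, because then $c_k\ge1$ and $Q^{-c_k}v'_{k,\ell}=O^*(1)$.

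Condition on all digits of the layer except the fresh digits $a'_{k,\ell}$ and $b'_{l,\ell}$, $l\in\Lambda$. The expressions above are affine functions of these $1+|\Lambda|$ digits, with matrix
\[
\bm\Delta^{-1}\bm\Phi_{\{k\}\cup\Lambda}\,\bm\Delta,\qquad\bm\Delta=\operatorname{diag}\big(1,(Q^{-c_l})_{l\in\Lambda}\big),
\]
where $\bm\Phi_{\{k\}\cup\Lambda}$ is the principal submatrix. The entries of this matrix are $O^*(1)$, because $\bm\Phi=\bm I+\bm D\bm G$. Its determinant is a principal minor of $\bm\Phi$. Hence its inverse has entries $O^*(1)$, and only $O^*(1)$ digit vectors meet the constraints. The probability is $Q^{-2(1+|\Lambda|)}O^*(1)$.

\smallskip
The number of layers in the block does not depend on $P$. Multiplying the conditional probabilities therefore gives~\eqref{eq:pair}.

A hypothesis with $\Nc'=\Nc$ must be correct in every hypothesized piece that enters a node outside $\Nc$. There are at most $Q^{2(\mu_k-1)}Q^{2\operatorname{src}(\Nc)}O^*(1)$ such hypotheses. A union bound over these, and over the finitely many sets $\Nc$, bounds the error probability in a good block by $Q^{-2}O^*(1)$, which tends to zero. \hfill$\Box$

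\section{Appendix - Proof of outer bound}\label{sec:conv}

\subsection{A one-slot inequality}

The next lemma is a variant of the two-receiver entropy inequalities in~\cite{YKGY,CYE}. Its proof adds a statistically equivalent receiver, as in~\cite{GJ}. We obtain this receiver by a reflection, which works for any number of antennas.

\begin{lemma}\label{lem:refl}
Let $\tilde{\bm h}\sim\mathcal{CN}(\bm0,\bm I)$ be independent of $(U,\bm x)$. Let $\bm h_0$ and $\bm f$ be functions of $U$, with $\bm f\sim\mathcal{CN}(\bm0,\bm I)$. For $0<\sigma\le1$, put $y=(\bm h_0+\sigma\tilde{\bm h})^\T\bm x+z$ and $y'=\bm f^\T\bm x+z'$, where $z,z'$ are $\mathcal{CN}(0,1)$ noises independent of each other and of everything else. Then
\[
I(\bm x;y'\mid y,U,\tilde{\bm h})\le I(\bm x;y\mid U,\tilde{\bm h})+\log\sigma^{-2}+C_M,
\]
where $C_M$ depends only on $M$.
\end{lemma}

\begin{IEEEproof}
Let $\zeta=\bm f^{\mathsf H}\tilde{\bm h}/\|\bm f\|$, which is $\mathcal{CN}(0,1)$ and independent of $U$. Reflect $\tilde{\bm h}$ to $\tilde{\bm h}^\circ=\tilde{\bm h}-2\zeta\bm f/\|\bm f\|$, and let $y^\circ=(\bm h_0+\sigma\tilde{\bm h}^\circ)^\T\bm x+z^\circ$ with a new independent noise $z^\circ$.

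The triples $(U,\bm x,\tilde{\bm h}^\circ)$ and $(U,\bm x,\tilde{\bm h})$ have the same law, and $(U,\tilde{\bm h}^\circ)$ and $(U,\tilde{\bm h})$ determine each other. Since the noises are independent,
\[
I(\bm x;y^\circ\mid y,U,\tilde{\bm h})\le I(\bm x;y^\circ\mid U,\tilde{\bm h})=I(\bm x;y\mid U,\tilde{\bm h}).
\]
Moreover,
\[
y'-\frac{\|\bm f\|}{2\sigma\zeta}(y-y^\circ)=z'-\frac{\|\bm f\|}{2\sigma\zeta}(z-z^\circ).
\]
Hence
\[
I(\bm x;y'\mid y,y^\circ,U,\tilde{\bm h})\le\E\log\Big(1+\frac{\|\bm f\|^2}{2\sigma^2|\zeta|^2}\Big)\le\log\sigma^{-2}+C_M .
\]
The two bounds add up to a bound on $I(\bm x;y^\circ,y'\mid y,U,\tilde{\bm h})$, which proves the lemma.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:outer}}

Consider a code whose length $n$ is a multiple of the period $n_0$. Let $\Omega$ collect all estimates and estimation errors. For $S\subseteq[K]$, let $W_S$ denote the messages of the users in $S$, and $y_S^t$ their outputs up to slot $t$. Define
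\begin{align*}
J(S)&=h(y_S^n\mid W_S,\Omega)-n|S|\log\pi e,\\
\eta_t(S)&=\max_{l\notin S}\ h(y_{l,t}\mid y_S^t,W_S,\Omega)-\log\pi e,
\end{align*}
with $J(\emptyset)=0$ and $\eta_t([K])=0$. The numbers $\eta_t(S)$ are nonnegative and nonincreasing in $S$. The Gaussian entropy bound and Jensen's inequality give
\begin{equation}\label{eq:pow}
\eta_t(S)\le\log(1+\E\|\bm x_t\|^2)+\E\log(1+\|\bm h_{1,t}\|^2).
\end{equation}

We first bound $J$ from above, along the genie chain of~\cite{MAT,CYE}. For $l\notin S$, Fano's inequality gives
\[
nR_l-o(n)\le h(y^n_{S\cup\{l\}}\mid W_S,\Omega)-h(y^n_{S\cup\{l\}}\mid W_{S\cup\{l\}},\Omega).
\]
Expand the first entropy over time, and drop $y_l^{t-1}$ from the conditioning. This yields
\begin{equation}\label{eq:up}
nR_l+J(S\cup\{l\})\le J(S)+\sum_t\eta_t(S)+o(n).
\end{equation}

We next bound $J$ from below. The chain rule, with extra conditioning, gives
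\[
J(S)\ge\sum_t\sum_{k\in S}I\big(\bm x_t;y_{k,t}\mid y_{S\setminus\{k\},t},\,y_S^{t-1},W_S,\Omega\big).
\]
Fix $t$ and $k\in S$. Let $U$ consist of all the conditioning variables in this term except $\tilde{\bm h}_{k,t}$. The transmitter does not know $\tilde{\bm h}_{k,t}$ in slot $t$, so this vector is independent of $(U,\bm x_t)$. If $S\ne[K]$, apply Lemma~\ref{lem:refl} with $\sigma^2=P^{-\alpha_{k,t}}$ and $\bm f=\bm h_{l,t}$, where $l$ attains the maximum in $\eta_t(S)$. Each term is also nonnegative, so for every $S$,
\begin{equation}\label{eq:low}
J(S)\ge\sum_t\sum_{k\in S}\big(\eta_t(S)-\alpha_{k,t}\log P-C_M\big)^+ .
\end{equation}

Sum~\eqref{eq:up} along $S_0\subset\dots\subset S_s$, and apply~\eqref{eq:low} to $S_s$. Let $\xi_t(S)$ be the average of $\eta_{t'}(S)/\log P$ over the slots $t'\equiv t\pmod{n_0}$. By convexity of $(\cdot)^+$, we obtain~\eqref{eq:outer} with $R_k/\log P$ in place of $d_k$, up to an error that vanishes as $n\to\infty$ and then $P\to\infty$. The average power over such a class of slots is at most $n_0P$, so~\eqref{eq:pow} gives $\xi_t(S)\le1+o(1)$. There are finitely many numbers $\xi_t(S)$, and we pass to a subsequence along which they all converge. The same compactness argument covers limits of achievable points. \hfill$\Box$

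\subsection{Proof of Theorem~\ref{thm:main}(b)}

Let $\bm d\in\Dc$ and $m=\lceil K/\ln^2K\rceil$, and take $\xi$ from Theorem~\ref{thm:outer}. We choose the users greedily. Starting from $S_0=\emptyset$, for $s=0,\dots,m-1$ let
\[
e_s=\max_{k\notin S_s}\big(d_k-\av{\min(\xi_t(S_s),\alpha_{k,t})}\big),
\]
and add a maximizing user to $S_s$ to form $S_{s+1}$. Let $\bm d^\circ$ be $\bm d$ with the entries in $S_m$ set to zero. We show that, for some sweep, the function $g$ of $\bm d^\circ$ satisfies
\begin{equation}\label{eq:goal}
\int_0^1\frac{d\rho}{g(\rho)}\ge\ln(m+1).
\end{equation}
If some $e_s\le0$, then $d^\circ_k\le\bar\alpha_k$ for all $k$. In that case $g(1)=0$ for any sweep, and the integral is infinite. So assume that all $e_s$ are positive.

Put $X_s=\av{\xi_t(S_s)}$. Since $\xi$ is nonincreasing in $S$, the user added at step $i<s$ has $d_k-\av{\min(\xi_t(S_s),\alpha_{k,t})}\ge e_i$. Using $(\xi-\alpha)^+=\xi-\min(\xi,\alpha)$ in~\eqref{eq:outer}, we get
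\[
sX_s\le\sum_{i<s}(X_i-e_i).
\]
The numbers $\rho_s=1-\sum_{i<s}e_i/(i+1)$ satisfy this recursion with equality, and $X_0\le1=\rho_0$. By induction, $0\le X_s\le\rho_s$ for $s\le m$.

Now join the vectors $\bm 0\le\xi(S_m)\le\dots\le\xi(S_0)\le\bm1$, indexed by the slots of the period, by straight segments. Parametrize this path by its average. The result is a sweep with $u_t(X_s)=\xi_t(S_s)$, and hence $u_t(\rho_s)\ge\xi_t(S_s)$. By the definition of $e_s$, we have $g(\rho_s)\le e_s$ for $s<m$. Since $g$ is $1$-Lipschitz,
\[
\int_{\rho_{s+1}}^{\rho_s}\frac{d\rho}{g(\rho)}\ge\int_0^{e_s/(s+1)}\frac{dw}{e_s+w}=\ln\frac{s+2}{s+1}.
\]
Summing over $s<m$ proves~\eqref{eq:goal}.

Finally, let $\epsilon=1/\ln(m+1)-1/\ln K=O(\ln\ln K/\ln^2K)$. By~\eqref{eq:hm}, the point $\bm d'=(\bm d^\circ-\epsilon\bm1)^+$ lies in $\Ac$. Because $d_k\le1$, we have $\sum_k(d_k-d'_k)\le m+K\epsilon$. \hfill$\Box$

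\subsection{Proofs of the corollaries}

\paragraph{Corollary~\ref{cor:static}}
Use the plan with $\beta_{k,t}=\min(\alpha_k,\beta)$, $I_{0,t}=(0,\beta]$, and $|I_{j,t}|=(1-\beta)/(j\Har_K)$ for $j\ge1$. Theorem~\ref{thm:inner} gives the box~\eqref{eq:box}.

For the converse, Theorem~\ref{thm:main}(b) lets us consider only $\bm d\in\Ac\cap[0,1]^K$. Put $\beta=\max_kd_k$ and $\delta=\max_k(d_k-\alpha_k)^+$. Then $\delta\le\beta$ and $d_k\le\min(\alpha_k,\beta)+\delta$. Since $Z_k(\rho)\le\min(\rho,\alpha_k)$, we have $g(\rho)\ge\max(\delta,\beta-\rho)$. If $\delta>0$, this gives
\[
\ln K\le\ln\frac\beta\delta+1+\frac{1-\beta}\delta .
\]
So either $\delta\le\ln^{-2}K$, or $\delta\le(1-\beta)/(\ln K-2\ln\ln K-1)$. In both cases $\delta\le(1-\beta)/\Har_K+O(\ln\ln K/\ln^2K)$.

The sum of the bounds in~\eqref{eq:box} is concave in $\beta$, with slope $|\{k:\alpha_k>\beta\}|-K/\Har_K$. It is therefore largest at $\beta^*$. \hfill$\Box$

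\paragraph{Corollary~\ref{cor:rot}}
Every sweep has $\sum_kZ_k(\rho)=\lambda K\rho$. Hence $g(\rho)\ge\bar d-\lambda\rho$, where $\bar d$ is the mean of the $d_k$. If $\bm d\in\Ac$ and $\bar d>\lambda$, then
\[
\ln K\le\frac1\lambda\ln\frac{\bar d}{\bar d-\lambda},\qquad\text{that is,}\qquad \bar d\le\frac\lambda{1-K^{-\lambda}} .
\]
Equality is attained by equal demands and the sweep $u_t(\rho)=\rho$. Thus $F=K\lambda/(1-K^{-\lambda})$, and Theorem~\ref{thm:main} completes the proof. \hfill$\Box$

\end{document}
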